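# Loop-fusion cohomology by evaluation on tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottke and Melrose showed that transgression lifts to an isomorphism from the cohomology of a compact manifold to the loop-fusion Čech cohomology of its free loop space. We give a short proof based on an explicit formula: evaluate a singular cocycle on the tube spanned by nearby loops. The resulting cochain is visibly a fusion cochain and represents the usual transgression. One Stokes formula gives the cocycle condition, the figure-of-eight condition and the surjectivity of regression. We also correct a slip in the original definition of the coboundaries.

## 1. Introduction

Let $M$ be a compact smooth manifold, $LM$ its continuous free loop space, and $A$ a discrete abelian group, written additively. Transgression
$$T:H^k(M;A)\to H^{k-1}(LM;A)$$
is pullback by $\mathrm{ev}:\mathbb S\times LM\to M$, followed by the slant product with the fundamental class of the circle $\mathbb S$. Loop-fusion cohomology $\check H_{\rm lf}$ is recalled in §2.

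**Theorem** (Kottke–Melrose [KM1]). *For every $k\ge1$ there is an isomorphism*
$$T_{\rm lf}:\check H^k(M;A)\longrightarrow \check H^{k-1}_{\rm lf}(LM;A)$$
*whose composite with the forgetful map to $\check H^{k-1}(LM;A)$ is $T$.*

**Previous proofs.** Fusion was introduced by Stolz and Teichner [ST]. Geometric versions of the theorem for bundles and gerbes are due to Waldorf [W] and Kottke–Melrose [KM0]. I know of two arguments that cover all degrees.

- The original proof [KM1] constructs $T_{\rm lf}$ by solving equations in an acyclic relative complex. It constructs the inverse by descending principal bundles, and checks both composites. A separate argument, with new covers of $\mathbb S\times LM$ and $[-1,1]\times LM$, makes the comparison with $T$.
- The later argument [KM2, §3.2] obtains the isomorphism from a general theory of locally split maps. It uses admissible covers, an exact double complex, and a comparison of the resulting exact sequences over $M^2$ and $M^3$. The comparison with $T$ remains a separate matter.

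**What is new.** The contribution is the proof, which rests on two observations.

1. *The nerve of the loop space consists of the loops in the nerve of $M$* (Lemma 1). Čech cochains are therefore arbitrary functions on a set of loops, and descent amounts to choosing representatives of equivalence classes.
2. *The lift has a closed formula.* If $\alpha$ is a singular $k$-cocycle, then $T_{\rm lf}[\alpha]$ is represented by
$$(\ell_0,\dots,\ell_{k-1})\longmapsto \alpha\big(\text{the tube }\mathbb S\times\Delta^{k-1}\to M\text{ spanned by }\ell_0,\dots,\ell_{k-1}\big).$$
The comparison with $T$ becomes an equality of cochains.

No principal bundles, relative complexes, exact sequences or changes of cover are needed. The outside inputs are convexity of small balls, the nerve theorem, and basic singular cohomology.

Several devices are borrowed. Geodesic simplices are classical [Th, §6.1]. Observation (D) below is the set-theoretic form of the first steps of Murray's exact complex [Mu], which also underlies [KM2]. Regression by fixing a base point appears in [W] and [KM1].

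**A correction.** We divide loop-fusion cocycles by the coboundaries of all fusion cochains, as the proof in [KM1, §2.1] does. The definition printed in [KM1] divides by a smaller group. With that literal definition the theorem is false, as we show in §4.

## 2. The cochains

### The nerve of $M$

Fix a Riemannian metric, and let $U_m$ be the open ball of radius $\epsilon$ about $m$. Take $\epsilon$ small enough that every $U_m$ is convex in the following sense: any two distinct points of $U_m$ are joined by a unique minimizing geodesic, this geodesic lies in $U_m$, and $\operatorname{dist}(m,\cdot)^2$ is strictly convex along it. Such an $\epsilon$ exists on a compact manifold [P], and these geodesics depend continuously on their ends. (In [KM1], $\epsilon$ is only said to be below the injectivity radius, but the covers are required to be good. Convexity ensures this.)

Give the set of $n$-simplices of the nerve its topology as a subspace of $M^{n+1}$:
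$$X_n=\{(x_0,\dots,x_n): U_{x_0}\cap\dots\cap U_{x_n}\neq\emptyset\}=\bigcup_{m\in M}(U_m)^{n+1}.$$
Let $\iota_i:X_n\to X_{n-1}$ delete $x_i$. Each $x\in X_n$ has a centre and spans a simplex.

The *centre* $c(x)$ is the point minimizing $\max_i\operatorname{dist}(\cdot,x_i)^2$. Every minimizer lies in $\bigcap_i U_{x_i}$, where this function is strictly convex, so the minimizer is unique. Uniqueness and compactness of $M$ make $c:X_n\to M$ continuous.

The *geodesic simplex* $b(x,\cdot):\Delta^n\to M$ is the point $x_0$ if $n=0$. Otherwise it is the geodesic cone from the simplex of $(x_0,\dots,x_{n-1})$ to $x_n$. By induction, $b:X_n\times\Delta^n\to M$ is continuous, the $i$th face of $b(x,\cdot)$ is $b(\iota_ix,\cdot)$, and the simplex lies in every $U_m$ containing its vertices.

### The nerve of a mapping space

Let $K$ be a finite graph. Give $Y=C(K,M)$ the supremum metric, and cover it by the $\epsilon$-balls $B_f$, $f\in Y$. The covers used in [KM1] to define loop-fusion cohomology all have this form. For $M$, the path space $IM$, the loop space $LM$ and the figure-of-eight space $L_8M$, the graph is a point, an interval, a circle and a figure eight. For the fusion conditions it is a theta graph, or two theta graphs joined at a vertex.

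A Čech $n$-cochain assigns a locally constant $A$-valued function to each ordered intersection $B_{f_0}\cap\dots\cap B_{f_n}$. Cochains of negative degree are zero.

**Lemma 1.**

(a) *Čech $n$-cochains on $Y$ are the arbitrary functions $C(K,X_n)\to A$, with differential $\delta=\sum_i(-1)^i\iota_i^*$.*

(b) *To $f\in C(K,X_n)$ assign the singular simplex $s\mapsto b(f(\cdot),s)$ of $Y$. The resulting map $b^*$ from singular cochains to Čech cochains induces the standard isomorphism $H^*(Y;A)\cong\check H^*(Y;A)$.*

*Proof.* (a) If $\bigcap_i B_{f_i}$ is nonempty, then $f=(f_0,\dots,f_n)$ maps $K$ into $X_n$. Conversely, if $f$ maps $K$ into $X_n$, then the intersection contains $c\circ f$, and it contracts to this point along pointwise geodesics. So the cover is good, and a locally constant function on a nonempty intersection is one element of $A$.

(b) Order the vertices of the nerve $N$ of the cover. As usual, Čech cohomology can be computed on increasing tuples. The geodesic simplices of these tuples form a map $\bar b:|N|\to Y$ inducing $b^*$.

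The nerve theorem says that, for a good open cover of a paracompact space, the map $\varphi:Y\to|N|$ given by a subordinate partition of unity is a homotopy equivalence [H, §4.G]. This map gives the standard identification. Now $\varphi(g)$ lies in a simplex whose vertices all belong to $B_g$, so $\bar b\varphi(g)\in B_g$. Pointwise geodesics therefore give $\bar b\varphi\simeq\mathrm{id}$, and $b^*$ is inverse to $\varphi^*$. ∎

### Fusion and figure-of-eight

From now on, paths lie in the spaces $X_n$. The *nodes* of a path $p$ are $(p(0),p(1))$. A pair $(p,q)$ is *composable* if $p(1)=q(0)$. Its nodes are then $(p(0),p(1),q(1))$, and $p*q$ denotes its concatenation.

Put $\mathbb S=[-1,1]/(-1\sim1)$. A loop $\ell$ is a pair of paths $p(t)=\ell(t)$ and $p'(t)=\ell(-t)$ with the same nodes. Likewise, a figure-of-eight consists of two composable pairs with the same nodes.

By Lemma 1(a), a cochain on $LM$ or $L_8M$ is thus a function $\omega(u,u')$ of two paths, or of two composable pairs, with the same nodes. It is a *fusion cochain* if
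$$\omega(u,u'')=\omega(u,u')+\omega(u',u'')$$
whenever $u,u',u''$ have the same nodes. For a function $\beta(u)$, put $d\beta(u,u')=\beta(u)-\beta(u')$.

> **(D)** The fusion cochains are exactly the cochains $d\beta$. Moreover, $d\beta=0$ exactly when $\beta(u)$ depends only on the nodes of $u$.

Indeed, given a fusion cochain $\omega$, choose one $u_0$ for each tuple of nodes and set $\beta(u)=\omega(u,u_0)$. Then $d\beta=\omega$. By Lemma 1(a), the choice need not be continuous. The other assertions are immediate.

The figure-of-eight operator, written $\bar\partial$ in [KM1], is
$$J\beta(p,q)=\beta(p*q)-\beta(p)-\beta(q),$$
$$J\omega\big((p,q),(p',q')\big)=\omega(p*q,\,p'*q')-\omega(p,p')-\omega(q,q').$$
On functions of several points or paths, $\delta$ is defined by applying $\iota_i$ to all the arguments at once. The formulas show that $\delta$, $d$ and $J$ commute.

**Definition.** Loop-fusion cohomology is
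$$\check H^n_{\rm lf}(LM;A)=\frac{\{\text{fusion $n$-cocycles }\omega:\ J\omega=\delta g\text{ for some fusion cochain $g$ on }L_8M\}}{\{\delta h:\ h\text{ a fusion $(n-1)$-cochain on }LM\}}.$$

## 3. Proof of the theorem

The groups in the theorem split over the components of $M$, so assume that $M$ is connected. Then $X_n$ is path connected, because each $(U_m)^{n+1}$ is path connected and meets the diagonal. Fix $o\in M$, and also write $o$ for $(o,\dots,o)\in X_n$.

### Step 1. The regression map

Let $\omega=d\beta$ represent a class in $\check H^{k-1}_{\rm lf}(LM;A)$. Since $d\delta\beta=\delta\omega=0$, the value of $\delta\beta$ on a path depends only on its ends. For $x\in X_k$ put
$$a(x)=\delta\beta(\text{any path from $o$ to }x).$$
The maps $\iota_i$ take paths starting at $o$ to paths starting at $o$, so $\delta^2\beta=0$ gives $\delta a=0$.

Suppose that $d\beta'=\omega+\delta d\nu$ is any representative of the same class. By (D), $\beta'-\beta-\delta\nu$ is a function $\rho$ of the two ends, so $a$ changes by the coboundary of $\rho(o,\cdot)$. We thus have a homomorphism
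$$R:\check H^{k-1}_{\rm lf}(LM;A)\to\check H^k(M;A),\qquad R[\omega]=[a].$$

### Step 2. $R$ is injective

By (D), the figure-of-eight condition reads $Jd\beta=\delta d\eta$ for some $\eta$. Hence $J\beta-\delta\eta$ is a function $\tau$ of the three nodes, and $J\delta\beta=\delta\tau$. Let $q$ be any path in $X_k$, from $x$ to $y$. Evaluating on $(p,q)$, where $p$ runs from $o$ to $x$, gives
$$a(y)-a(x)-\delta\beta(q)=\delta\tau(o,x,y).$$
If $a=\delta\mu$, this equation says that
$$\beta'(q)=\beta(q)+\tau\big(o,q(0),q(1)\big)+\mu(q(0))-\mu(q(1))$$
is a cocycle on $IM$. The added terms depend only on the ends, so $d\beta'=\omega$.

Evaluation at $0$ is a homotopy equivalence $IM\to M$ that preserves geodesic simplices. By Lemma 1(b), we can therefore write $\beta'(q)=\zeta(q(0))+\delta\nu(q)$, with $\zeta$ a cocycle on $M$. Then $\omega=d\beta'=\delta d\nu$, so $[\omega]=0$.

### Step 3. Tubes show that $R$ is surjective

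We use the cross product of singular chains [B, §IV.16]. It is bilinear and natural, it is the obvious product when one factor is a point, and
$$\partial(\sigma\times\theta)=\partial\sigma\times\theta+(-1)^{\dim\sigma}\sigma\times\partial\theta.$$

Let $\alpha$ be a singular $k$-cocycle on $M$. For $j=0,1,2$ and a singular $j$-chain $\sigma$ in $X_{k-j}$, define
$$\alpha_j(\sigma)=\alpha\big(b_*(\sigma\times\Delta^{k-j})\big).$$
Here $\Delta^n$ stands for the identity simplex, and $\alpha_2=0$ if $k=1$. In particular, $\alpha_0=b^*\alpha$ is the Čech representative of $[\alpha]$.

Let $\sigma$ be a $j$-simplex in $X_{k-j+1}$, with $j=1$ or $2$. The cocycle $\alpha$ vanishes on $b_*\partial(\sigma\times\Delta^{k-j+1})$. Since $b$ respects faces, this is the Stokes formula
$$\delta\alpha_j(\sigma)=(-1)^{j+1}\alpha_{j-1}(\partial\sigma).$$

For a path $p$ it gives
$$\delta\alpha_1(p)=\alpha_0(p(1))-\alpha_0(p(0)).\tag{1}$$
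For a composable pair $(p,q)$, let $\sigma_{p,q}=(p*q)\circ\lambda$, where $\lambda:\Delta^2\to[0,1]$ is affine and sends the vertices to $0,\frac12,1$. Then $\partial\sigma_{p,q}=q-p*q+p$, and the Stokes formula gives
$$J\alpha_1=\delta\eta,\qquad\text{where }\eta(p,q)=\alpha_2(\sigma_{p,q}).\tag{2}$$

Define the *tube cochain*
$$\omega_\alpha=d\alpha_1,\qquad\text{that is,}\qquad\omega_\alpha(p,p')=\alpha\big(b_*((p-p')\times\Delta^{k-1})\big).$$
It is a fusion cochain by its form, and a cocycle by (1). By (2) it satisfies the figure-of-eight condition $J\omega_\alpha=\delta d\eta$.

By (1) again, $R[\omega_\alpha]$ is represented by $\alpha_0-\alpha_0(o)$. The constant $\alpha_0(o)$ is a $k$-cocycle pulled back from a point, so it is a coboundary because $k\ge1$. Hence
$$R[\omega_\alpha]=[\alpha_0].$$
By Lemma 1(b), every class in $\check H^k(M;A)$ has this form. So $R$ is an isomorphism, and we set
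$$T_{\rm lf}=R^{-1}:[\alpha_0]\longmapsto[\omega_\alpha].$$

### Step 4. The tube cochain is the transgression

The circle has fundamental cycle $e_+-e_-$, where $e_\pm(t)=\pm t$. By definition, $T[\alpha]$ is represented by the singular cochain
$$T\alpha(\theta)=\alpha\big(\mathrm{ev}_*((e_+-e_-)\times\theta)\big).$$
If $\theta$ is the geodesic simplex in $LM$ of a loop $(p,p')$ in $X_{k-1}$, then
$$\mathrm{ev}(e_+(t),\theta(s))=b(p(t),s),\qquad \mathrm{ev}(e_-(t),\theta(s))=b(p'(t),s).$$
Naturality of the cross product gives $b^*T\alpha=\omega_\alpha$. By Lemma 1(b), the forgetful map sends $T_{\rm lf}[\alpha_0]$ to $T[\alpha]$. ∎

**Remark.** In [KM1], the enhanced transgression of $[a]$ is defined, up to sign, as $[d\beta]$, where $\beta$ is a suitable solution of $\delta\beta(p)=a(p(1))-a(p(0))$. As in Step 3, $R[d\beta]=[a]$. So our isomorphism is theirs, up to the sign conventions for $\delta$ and $T$.

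## 4. The choice of coboundaries

This section is not used in the proof. In [KM1], loop-fusion cohomology is written as the cohomology of the complex
$$C^n_{\rm lf}=\{\text{fusion $n$-cochains }h:\ Jh=\delta g\text{ for some fusion cochain }g\}.$$
Its cocycles are the same as ours, but its coboundaries are only the $\delta h$ with $h\in C_{\rm lf}$. Our group is the quotient of $H^n(C_{\rm lf})$ by the remaining fusion coboundaries. The argument in [KM1, §2.1] passes to this quotient when it discards $\delta d\nu$ with no figure-of-eight condition on $d\nu$. For $k=1$ there is no difference, but in general the quotient is necessary.

**Proposition 2.** *If $\dim M\ge1$ and $A=\mathbb Z/2$, then $H^1(C_{\rm lf})$ is infinite. In particular, it is not isomorphic to $H^2(M;A)$.*

*Proof.* If $h\in C_{\rm lf}$, then $J\delta h=\delta\delta g=0$. So $J$ induces a linear map from $H^1(C_{\rm lf})$ to the $1$-cochains on $L_8M$. For every function $\nu:IM\to A$, the cochain $\delta d\nu$ is a cocycle of $C_{\rm lf}$, since $J\delta d\nu=\delta dJ\nu$. It suffices to find infinitely many linearly independent cochains $J\delta d\nu$.

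Choose closed paths $p_1,p_2,\dots$ in $U_o$, based at $o$, with distinct images and with $p_i(\frac12)\ne o$. Write $o$ also for the constant path, and let $\nu_j$ be the indicator function of the single path $p_j*o$. Let $E_i$ be the figure-of-eight $((p_i,o),(o,o))$, and let $E_0$ be the constant one. Then $E_0\in B_{E_0}\cap B_{E_i}$, and
$$J\delta d\nu_j(E_0,E_i)=\nu_j(p_i*o)-\nu_j(p_i)=\begin{cases}1,&i=j,\\0,&i\ne j.\end{cases}$$
These cochains are therefore linearly independent. ∎
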